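# Smoothing the Estimate, Not the Denoiser: A Solution to the Twice-Universal Denoising Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete universal denoiser (DUDE) performs almost as well as the best sliding-window rule of a given order $k$, but its user has to supply $k$. Ordentlich, Viswanathan and Weinberger asked for a twice-universal denoiser, which matches the guarantee of the DUDE for all $k$ at once with a negligible penalty. We construct one. For every full-rank channel with positive transition probabilities and every clean sequence, its expected loss per symbol exceeds that of the DUDE of order $k$ by at most $\mathrm{poly}(k)/\sqrt n$, simultaneously for all $k$. The regret bound of the DUDE, by comparison, is exponential in $k$. We show that the order $n^{-1/2}$ in this oracle inequality cannot be improved. For channels with zero entries we obtain a weaker inequality, whose penalty is still exponentially smaller than the regret bound. The main tool is a stable and almost unbiased estimate of the loss of the DUDE.

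## 1 Introduction: The Near-Tie Phenomenon

We consider the recovery of an unknown individual sequence of length $n$ from its image under a known memoryless channel with $M$ output symbols. The DUDE [1] groups positions by the $k$ noisy symbols on either side, and learns one rule for each such context. Its regret per symbol, relative to the best sliding-window rule of order $k$, is $O(M^k\sqrt{(k+1)/n})$. A small $k$ misses structure, and a large $k$ leaves too few observations per context. The right value depends on the clean sequence, which is never seen.

In data compression the corresponding difficulty is resolved by twice-universal codes [2], which pay almost nothing for not knowing the order. Ordentlich, Viswanathan and Weinberger [3] posed the analogous problem for denoising. They call the excess of a denoiser's $k$th-order regret over the DUDE's regret bound its *twice-universality penalty*, and they seek a penalty that is negligible for all $k$ simultaneously. Their construction improves greatly on running the DUDE with one large order, but does not reach this goal.

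We reach it here. For positive channels we prove more: we compete with the actual expected loss of the DUDE on each clean sequence, and not only with a bound on its worst case. We begin by explaining informally why the obvious method fails.

### 1.1 The Near-Tie Phenomenon

The loss of any denoiser has an unbiased estimate, so one might simply minimize this estimate over $k$. For the DUDE, the estimate is a training loss plus a correction. The correction comes from those positions at which changing one symbol would change the rule learned for its context.

Take a context that occurs $N$ times and in which two rules are about equally good. The training loss is too low by about $\sqrt N$. The correction is zero unless the counts fall almost exactly on the boundary between the two rules. This happens with probability about $N^{-1/2}$, and the correction is then of order $N$. Thus the estimate is right on average, but a typical sample shows no correction at all. Summed over contexts, the typical error can be as large as the regret of the DUDE itself.

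One can remove the spikes by randomizing the denoiser, but this changes its loss. We leave the denoiser alone and smooth only the correction. An estimate, unlike a randomized decision, may use negative weights, and with these the bias of smoothing can be made smaller than any exponential in $k$.

### 1.2 Organization

Section 2 fixes notation and defines the *ladder rule* for choosing among denoisers. Section 3 states the main results. Section 4 constructs the loss estimate and proves the central theorem. Section 5 discusses earlier work, and Section 6 concludes. The remaining proofs are in Appendix A.

## 2 The Ladder Rule for Choosing a Denoiser

### 2.1 Preliminaries

The clean, noisy and reconstruction alphabets $\mathcal X,\mathcal Z,\hat{\mathcal X}$ are finite, and $M=|\mathcal Z|\ge2$. The channel matrix $\Pi$ has full row rank, and we fix a matrix $H$ with $\Pi H=I$. The loss $\Lambda(x,\hat x)$ takes values in $[0,1]$.

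The clean sequence $x\in\mathcal X^n$ is arbitrary, and $Z_1,\dots,Z_n$ are independent with $Z_i\sim\Pi(x_i,\cdot)$. From now on losses are cumulative. A denoiser has loss $L=\sum_i\Lambda(x_i,\hat X_i)$, averaged over its own randomization if it has any. The letter $C$ denotes positive constants that depend only on $\Pi,H,\Lambda$, and may change from line to line.

Let $\mathcal S$ be the set of rules $s:\mathcal Z\to\hat{\mathcal X}$, and put
$$
\lambda(z,a,\hat x)=\sum_{x'}H(z,x')\Pi(x',a)\Lambda(x',\hat x),\qquad 
\ell(z,s)=\sum_{a\in\mathcal Z}\lambda(z,a,s(a)).
$$
Since $\Pi H=I$,
$$
E\,\ell(Z_i,s)=E\,\Lambda(x_i,s(Z_i)). \tag{1}
$$
For $m\in\mathbb R^{\mathcal Z}$ write $|m|=\sum_z m(z)$ and $\ell(m,s)=\sum_z m(z)\ell(z,s)$. Let $\sigma(m)$ be the first minimizer of $\ell(m,\cdot)$ in a fixed ordering of $\mathcal S$. The unit vectors of $\mathbb R^{\mathcal Z}$ are denoted by $e_z$.

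### 2.2 The DUDE and Its Regret

Fix $k\ge0$ and let $I_k=\{k+1,\dots,n-k\}$. The *window* of $i\in I_k$ is $[i-k,i+k]$, and its *context* is $c_i=(Z_{i-k}^{i-1},Z_{i+1}^{i+k})$. For each of the $M^{2k}$ contexts $c$, let
$$
m_c=\sum_{i\in I_k:\,c_i=c}e_{Z_i},\qquad \nu_c=E|m_c|.
$$
The DUDE of order $k$ outputs $\sigma(m_{c_i})(Z_i)$ at $i\in I_k$, and a fixed symbol elsewhere. This is the form given in [4]. We denote its loss by $L_k$. Its benchmark is
$$
D_k=\min_{f:\mathcal Z^{2k+1}\to\hat{\mathcal X}}\ \sum_{i\in I_k}\Lambda\big(x_i,f(Z_{i-k}^{i+k})\big).
$$

Using rule $s$ throughout context $c$ costs $\ell(m_c,s)+\varepsilon_c(s)$, where
$$
\varepsilon_c(s)=\sum_{i\in I_k}Y_i(c,s),\qquad Y_i(c,s)=\mathbf 1\{c_i=c\}\big[\Lambda(x_i,s(Z_i))-\ell(Z_i,s)\big].
$$
By (1), $Y_i$ has mean zero given all symbols other than $Z_i$. Hence $Y_i$ and $Y_{i'}$ are uncorrelated when $|i-i'|>k$, and for every $J\subseteq I_k$,
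$$
E\Big(\sum_{i\in J}Y_i(c,s)\Big)^2\le C(k+1)\sum_{i\in J}P(c_i=c). \tag{2}
$$
Since the DUDE minimizes $\ell(m_c,\cdot)$, we get the standard regret bound
$$
EL_k-ED_k\le B_k(x)+2k,\qquad B_k(x):=\sum_c E\max_{s,s'}|\varepsilon_c(s)-\varepsilon_c(s')|\le CM^k\sqrt{(k+1)n}. \tag{3}
$$
The last step uses (2) and $\sum_c\sqrt{\nu_c}\le M^k\sqrt n$.

We will often use the following fact. Changing one noisy symbol changes the vectors $m_c$ by at most $4k+2$ in total $\ell_1$-distance.

### 2.3 The Ladder Rule

Consider any candidate denoisers indexed by $k=k_0,\dots,K$, where $k_0\ge1$, with losses $\tilde L_k$. Suppose we have statistics $T_k(Z)$ and nondecreasing numbers $P_k\ge1$. Write $Z^{(r)}$ for $Z$ with its $r$th symbol independently resampled.

**Condition.** For every $k$ and every clean sequence:

- **(a)** changing one noisy symbol changes $T_k$ by at most $P_k$;
- **(b)** $|ET_k-E\tilde L_k|\le P_k\sqrt n$;
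- **(c)** $E|\tilde L_k(Z)-\tilde L_k(Z^{(r)})|\le P_k$ for every $r$.

Part (c) requires stability only on average. This matters, because one symbol can occasionally change the loss of the DUDE by a large amount.

**Definition (ladder rule).** Let $\tau_k=k^3P_k^2\sqrt n$ and $T_k^*=\min_{j\le k}T_j$. Start with candidate $k_0$. For $k=k_0+1,\dots,K$ in turn, independently replace the current candidate by $k$ with probability
$$
\theta_k=\min\Big\{1,\ \Big(\frac{T^*_{k-1}-T_k}{\tau_k}-1\Big)_+\Big\}.
$$
Denoise with the candidate held at the end.

**Lemma 1 (Ladder Lemma).** *Under the Condition, the loss $L$ of the ladder rule satisfies*
$$
EL\le E\tilde L_k+6k^4P_k^2\sqrt n\qquad\text{for all }k_0\le k\le K .
$$

The bound for candidate $k$ does not involve the constants of the larger, less stable candidates.

## 3 Twice-Universality

**Theorem 2 (Oracle inequality).** *Suppose all entries of $\Pi$ are positive. There is a constant $C$, and for every $n$ a randomized denoiser, such that for all $x\in\mathcal X^n$ and all $k\ge0$,*
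$$
EL\le EL_k+C(k+1)^{22}\sqrt n .
$$

The denoiser picks one order and runs the unmodified DUDE with it. The inequality holds for each $x$, so the penalty is at most $C(k+1)^{22}\sqrt n$ relative to *any* valid bound on the regret of the DUDE. Its ratio to $M^k\sqrt{(k+1)n}$ tends to zero exponentially in $k$, uniformly in $n$.

If the channel has zero entries, we choose among randomized versions of the DUDE instead.

**Theorem 3 (Arbitrary channels).** *For every $\Pi$ of full row rank there is a constant $C$, and for every $n$ a randomized denoiser, such that for all $x\in\mathcal X^n$ and all $k\ge0$,*
$$
EL-ED_k\le B_k(x)+C(k+1)^{10}M^{4k/5}\sqrt n .
$$

Thus the bound $B_k(x)$ of (3) is retained with coefficient one, and the penalty is again exponentially smaller than $M^k\sqrt n$.

The factor $\sqrt n$ in Theorem 2 is necessary, even with only two orders to choose from.

**Proposition 4.** *For the binary symmetric channel with crossover probability $\delta\in(0,\frac12)$ and Hamming loss, every sequence of denoisers satisfies*
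$$
\liminf_{n\to\infty}\ n^{-1/2}\max_x\big(EL-\min\{EL_0,EL_1\}\big)>0 .
$$

## 4 Estimating the Loss of the DUDE

In this section we prove Theorem 2 by verifying the Condition for the DUDE. Let $p>0$ be the smallest entry of $\Pi$. Throughout, $k_0\le k\le\sqrt n$, where $k_0\ge4M$ is a sufficiently large constant.

### 4.1 Near Ties and Toggles

Define the set of *near ties*
$$
\mathcal N=\{m\in\mathbb Z^{\mathcal Z}:\ \sigma(m+d)\ne\sigma(m)\text{ for some }d\text{ with }\|d\|_1\le4k+2\}.
$$
Suppose $s=\sigma(m)$ and $s'=\sigma(m+d)$ differ. The vector $b=\ell(\cdot,s)-\ell(\cdot,s')$ is nonzero, because ties are broken in a fixed order. Also $\langle b,m\rangle\le0\le\langle b,m+d\rangle$, so
$$
|\ell(m,s)-\ell(m,s')|\le(4k+2)\|b\|_\infty. \tag{4}
$$
Hence $\mathcal N$ is covered by at most $|\mathcal S|^2$ slabs. Each slab has a coordinate direction, that of a largest $|b(z)|$, in which every line meets it in at most $8k+5$ lattice points.

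Call a random vector a *toggle* if it takes each of the values $0$ and $e_z$, $z\in\mathcal Z$, with probability at least $p^2$.

**Lemma 5.** *The law $q$ of a sum of $g\ge0$ independent toggles satisfies*
$$
\|q*\delta_{e_z}-q\|_1\le\frac C{\sqrt{g+1}}\quad\text{for all }z,\qquad \sup_y q(\mathcal N-y)\le\frac{Ck}{\sqrt{g+1}} .
$$

*Proof.* Fix $z$. The law of a toggle is a mixture that gives weight $2p^2$ to the uniform law on $\{0,e_z\}$. So $q$ is a mixture of translates of the law of $e_z\cdot\mathrm{Bin}(N,\frac12)$, where $N\sim\mathrm{Bin}(g,2p^2)$. The largest atom of $\mathrm{Bin}(N,\frac12)$ is at most $(N+1)^{-1/2}$. By unimodality, its $\ell_1$-distance to its unit shift is twice that atom. Finally, $E(N+1)^{-1/2}\le(2p^2(g+1))^{-1/2}$. This proves the first bound. For the second, apply the bound on atoms to each slab in its own direction. ∎

Occurrences of a context can overlap, so $m_c$ is not a sum of independent vectors. The next lemma finds many independent toggles inside it, even when $c$ is periodic.

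**Lemma 6 (Toggle Lemma).** *Fix a context $c$ and an interval $B$ of at most $4k+1$ positions. There are disjoint sets $J_1,J_2\subseteq I_k$, at distance more than $2k$ from $B$, with the following property. For each $J\in\{J_1,J_2\}$ there are a $\sigma$-field $\mathcal G$ and an integer $V$, with $V$ and $Z_B$ both $\mathcal G$-measurable, such that:*

1. *$V$ is a sum of independent indicators, is independent of $Z_B$, and has $EV\ge\nu_c/(Ck)-C$;*
2. *given $\mathcal G$, the vector $m_c$ is a fixed vector plus a sum of $V$ independent toggles;*
3. *$Y_i(c,s)$ is $\mathcal G$-measurable for all $i\notin J$ and all $s$.*

*Proof.* Write $c=(u,v)$. Call $[i-2k,i+2k+1]$ the *range* of $i$. A position $i$ whose range lies in $[1,n]$ is *open* if:

- $Z_{i-k}^{i-1}=u$ and $Z_{i+2}^{i+k}=v_2\cdots v_k$; and
- whatever symbols are substituted for $Z_i,Z_{i+1}$, no other position whose window meets $\{i,i+1\}$ has context $c$.

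Openness depends only on the symbols in the range of $i$ other than $Z_i,Z_{i+1}$. We claim that
$$
P(i\text{ is open})\ge\tfrac12p^2\,P(c_i=c). \tag{5}
$$

Condition on the first requirement, which has probability at least $P(c_i=c)$. If $c_{i+d}=c$ with $1\le d\le k/2$, then $v$ has period $d$ and $Z_{i+k+1}=v_{k+1-d}$. Any two periods $d,d'\le k/2$ of $v$ give
$$v_{k+1-d}=v_{k+1-d-d'}=v_{k+1-d'}.$$
So all these shifts need the same value of $Z_{i+k+1}$, which is avoided with probability at least $p$. In the same way, all shifts to the left by at most $k/2$ need the same value of $Z_{i-k-1}$.

Each remaining shift has length $d$ with $k/2<d\le k+1$. It prescribes $d-1$ symbols outside $[i-k-1,i+k+1]$. The probability that any of these shifts matches is at most $2(k+1)(1-p)^{k/2-1}\le\frac12$, independently of $Z_{i\pm(k+1)}$. This proves (5).

Some residue class modulo $4k+2$ carries at least a fraction $1/(4k+2)$ of $\nu_c=\sum_iP(c_i=c)$. Remove from it the boundedly many positions whose range meets $B$ or leaves $[1,n]$. Split the rest into $J_1,J_2$ so that their expected numbers of open positions differ by at most one.

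For $J\in\{J_1,J_2\}$, let $V$ count the open positions in $J$. Their ranges are disjoint from each other and from $B$, so (5) gives property 1.

Let $\mathcal G$ reveal which positions of $J$ are open, and all symbols except the pairs $(Z_i,Z_{i+1})$ at those positions. Openness does not depend on any such pair. Hence, given $\mathcal G$, the hidden pairs are independent and have their original laws. An open position contributes the toggle $\mathbf 1\{Z_{i+1}=v_1\}e_{Z_i}$ to $m_c$. No other occurrence of $c$ has a window that meets its pair. Properties 2 and 3 follow. ∎

### 4.2 The Estimate

For $i\in I_k$ and $a\in\mathcal Z$, let $d_{i,a}$ be the change in $m_{c_i}$ when $Z_i$ is replaced by $a$. It is determined by the symbols within distance $2k$ of $i$, and $\|d_{i,a}\|_1\le4k+2$. Define
$$
F_i(m)=\sum_a\lambda\big(Z_i,a,\sigma(m+d_{i,a})(a)\big)-\ell(Z_i,\sigma(m)).
$$
This function is bounded by $C$ and vanishes outside $\mathcal N$.

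The rule $a\mapsto\sigma(m_{c_i}+d_{i,a})(a)$ gives the output of the DUDE at $i$ as a function of the $i$th symbol, and the rule itself does not depend on $Z_i$. Applying (1) conditionally on the other symbols shows that
$$
\sum_c\min_s\ell(m_c,s)+\sum_{i\in I_k}F_i(m_{c_i}) \tag{6}
$$
is unbiased for the loss of the DUDE on $I_k$. The second sum is the correction described in Section 1.1. We now smooth it.

For an integer $h\ge1$, let $W_hF(m)$ be the average of $F(m+y)$ over $y\in\{0,\dots,h-1\}^{\mathcal Z}$. Put
$$
U_h=W_h^2,\qquad R_h=\sum_{t=1}^k\gamma_tU_h^{t^2},\qquad \gamma_t=2(-1)^{t-1}\binom{2k}{k-t}\Big/\binom{2k}k .
$$
Then $|\gamma_t|\le2$, and every polynomial $f$ of degree less than $k$ satisfies
$$
\sum_{t=1}^k\gamma_tf(t^2)=f(0). \tag{7}
$$
Indeed, (7) says that the $2k$th central difference of $t\mapsto f(t^2)$ vanishes. So $R_h$ extrapolates the number of smoothing steps back to zero. In particular, $R_1$ is the identity.

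The amount of smoothing must depend on how often the context occurs. For $j\ge0$ let
$$
h_j=\max\{1,\lfloor2^{j/2}/k^3\rfloor\},\qquad F_{i,j}(m)=F_i(m)\,\mathbf 1\{2^j\le|m|<2^{j+1}\}.
$$
Our estimate is
$$
T_k=\sum_c\min_s\ell(m_c,s)+\sum_{i\in I_k}G_i(m_{c_i}),\qquad G_i=\sum_{j\ge0}R_{h_j}F_{i,j}. \tag{8}
$$
The shifts occurring in $R_{h_j}$ increase $|m|$ by at most $2Mk^2(h_j-1)\le2^{j-1}$. Therefore
$$
R_{h_j}F_{i,j}(m)=0\quad\text{unless}\quad2^{j-1}\le|m|<2^{j+1}. \tag{9}
$$
In particular $|G_i|\le Ck$. For fixed alphabets, $T_k$ can be computed with polynomially many arithmetic operations in $n$.

### 4.3 The Estimate Is Stable

**Lemma 7.** *Changing one noisy symbol changes $T_k$ by at most $Ck^9$.*

*Proof.* The slab covering of $\mathcal N$ gives $\|W_hF_{i,j}\|_\infty\le Ck/h$. For any bounded $f$, a unit step in the argument changes $W_hf$ by at most $2\|f\|_\infty/h$. Further averaging does not increase such differences. Hence a unit step changes $R_{h_j}F_{i,j}$ by at most $Ck^2/h_j^2\le Ck^8/2^j$. By (9), for nonnegative integer vectors $m$,
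$$
|G_i(m+e_z)-G_i(m)|\le\frac{Ck^8}{|m|+1}. \tag{10}
$$

Now change the symbol at $r$, so that each $m_c$ becomes $m_c'$. The first sum in (8) changes by at most $Ck$. The terms with $|i-r|\le2k$ change by at most $Ck^2$ in total.

Every other position keeps its context, its central symbol and its function $G_i$. At most $|m_c\wedge m_c'|$ such positions have context $c$, where $\wedge$ is the coordinatewise minimum. Move from $m_c$ down to $m_c\wedge m'_c$, and then up to $m'_c$, by unit steps. By (10), these positions together change $T_k$ by at most $Ck^8\|m_c-m_c'\|_1$. Summing over $c$ completes the proof. ∎

### 4.4 The Estimate Is Almost Unbiased

**Lemma 8.** $|ET_k-EL_k|\le C\sqrt n$.

*Proof.* Fix $i\in I_k$ and condition on $Z_B$, where $B=[i-2k,i+2k]\cap[1,n]$. This fixes $c=c_i$ and the function $F_i$. Write $\nu=\nu_c$, which is the unconditional mean, and
$$
b_j=\big|E\big[(R_{h_j}F_{i,j}-F_{i,j})(m_c)\mid Z_B\big]\big|.
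$$
We will show that
$$
\sum_jb_j\le\frac{CM^{-k}}{\sqrt{\nu+1}}. \tag{11}
$$
This suffices. Averaging over $Z_B$ and summing over $i$ bounds the difference between the means of (6) and (8) by $CM^{-k}\sum_c\sqrt{\nu_c}\le C\sqrt n$. The positions outside $I_k$ add at most $2k\le2\sqrt n$.

If $h_j=1$ then $b_j=0$. We therefore consider only those $j$ with $2^j\ge4k^6$.

*Case 1: $2^j\ge16\nu$.* By (9), $b_j\le Ck\,P(|m_c|\ge2^{j-1}\mid Z_B)$. Let $N'$ count the occurrences of $c$ whose windows miss $B$. It is independent of $Z_B$, and $|m_c|\le N'+6k+1$. Within a residue class modulo $2k+1$ the occurrences are independent, so Hölder's inequality gives
$$
Ee^{N'/(2k+1)}\le e^{2\nu/(2k+1)}.
$$
Since $2^{j-1}-(6k+1)-2\nu\ge2^{j-2}$, we obtain $b_j\le Ck\,e^{-2^j/(12k)}$. Summing over $2^j\ge\max\{16\nu,4k^6\}$ gives at most $Ck^2e^{-k^5/6}/(\nu+1)$, which is within (11).

*Case 2: $2^j<16\nu$.* Now $\nu>k^6/4$. Apply Lemma 6 with $J=J_1$. By the Chernoff bound, $V\ge\nu/(Ck)$ except with probability $e^{-\nu/(Ck)}$. The exceptional event contributes at most $Ck\nu e^{-\nu/(Ck)}$ to the sum over these $j$. This is within (11) when $k_0$ is large.

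Otherwise, condition on $\mathcal G$. Form $k+1$ disjoint groups of $g=\lfloor V/(k+1)\rfloor\ge\nu/(Ck^2)$ toggles each. Let $q_0,\dots,q_k$ be the laws of their sums, and put $q=q_1*\dots*q_k$. Write $h=h_j$, and let $U=U_h$ and $R=R_h$ act on measures by convolution with their kernels. The shifts in $U$ have $\ell_1$-length at most $2Mh$. By Lemma 5,
$$
\|(U-I)^kq\|_1\le\prod_{a=1}^k\|(U-I)q_a\|_1\le(Ch/\sqrt g)^k .
$$

For every integer $N\ge0$, Newton's formula with remainder reads
$$
U^N=\sum_{a<k}\binom Na(U-I)^a+\sum_{a=0}^{N-k}\binom{N-1-a}{k-1}U^a(U-I)^k .
$$
The coefficients in the second sum are nonnegative and add up to $\binom Nk$. Take $N=t^2$, multiply by $\gamma_t$, and sum over $t$. By (7), the first sums combine to $I$. Since $\binom{k^2}k\le(ek)^k$,
$$
\|Rq-q\|_1\le2k(ek)^k\Big(\frac{Ch}{\sqrt g}\Big)^k\le2k\Big(\frac Ck\Big)^k\Big(\frac{2^j}\nu\Big)^{k/2}.
$$

It remains to use the group with law $q_0$. By Lemma 5, averaging any translate of $|F_{i,j}|$ over $q_0$ gives at most $Ck/\sqrt g\le Ck^2/\sqrt\nu$. The conditional bias is at most the product of this bound and $\|Rq-q\|_1$. Summing the geometric series over $2^j<16\nu$ gives at most $Ck^3(C/k)^k\nu^{-1/2}$. For large $k_0$ this proves (11). ∎

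### 4.5 The Loss Is Stable on Average

**Lemma 9.** $E|L_k(Z)-L_k(Z^{(r)})|\le Ck^3$ *for every $r$.*

*Proof.* Let $B=[r-2k,r+2k]\cap[1,n]$. Condition on $Z_B$ and on the resampled symbol. This determines the set of at most $4k+2$ contexts whose counts change. The positions with $|i-r|\le3k$ change the loss by at most $6k+1$.

Call the other positions of $I_k$ *distant*, and let $\varepsilon_c^\circ(s)$ be the sum of $Y_i(c,s)$ over them. Using rule $s$ at the distant positions with context $c$ costs $\ell(m_c,s)+\varepsilon^\circ_c(s)+O(k)$. This cost is affected only if the selected rule changes, in which case $m_c\in\mathcal N$. By (4), the change is at most
$$
Ck+\sum_s|\varepsilon^\circ_c(s)|\,\mathbf 1\{m_c\in\mathcal N\}.
$$
It suffices to bound the conditional expectation of each summand by $Ck^2$.

Take $J_1,J_2$ from Lemma 6. Split $\varepsilon_c^\circ(s)=\varepsilon'+\varepsilon''$, where $\varepsilon''$ is the sum over $J_1$. Let $\mathcal G,V$ be the objects associated with $J_1$. By property 3, $\varepsilon'$ is $\mathcal G$-measurable. Both $\varepsilon'$ and $V$ are independent of $Z_B$. Lemma 5, Cauchy–Schwarz and (2) give
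$$
E\big[|\varepsilon'|\mathbf 1\{m_c\in\mathcal N\}\mid Z_B\big]\le Ck\,E\frac{|\varepsilon'|}{\sqrt{V+1}}\le Ck\sqrt{k\nu_c}\,\Big(E\frac1{V+1}\Big)^{1/2}.
$$
Any sum $V$ of independent indicators satisfies
$$
E\frac1{V+1}=\int_0^1Et^V\,dt\le\int_0^1e^{-(1-t)EV}dt\le\min\Big\{1,\frac1{EV}\Big\}. \tag{12}
$$
By property 1, this is at most $Ck/\nu_c$, which gives the bound $Ck^2$. The same argument with $J_2$ in place of $J_1$ handles $\varepsilon''$. ∎

### 4.6 Proof of Theorem 2

Let $K=\lfloor\sqrt n\rfloor$. If $K<k_0$, then $n$ is bounded and there is nothing to prove. Otherwise, Lemmas 7–9 verify the Condition with $P_k=Ck^9$. Lemma 1 then gives the theorem for $k_0\le k\le K$.

For $k>K$ the penalty exceeds $n$. For $k<k_0$, the DUDE of order $k$ applies a sliding-window rule of order at most $k_0$ on $I_{k_0}$. Hence $D_{k_0}\le L_k$, and (3) gives $EL_{k_0}\le EL_k+C\sqrt n$. ∎

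## 5 Relevance and Earlier Work

### 5.1 A Conflict with Ordentlich's Counterexample?

Ordentlich [5] shows that minimizing the unbiased loss estimate can fail to match the better of two denoisers. For the binary symmetric channel, he restores a vanishing excess loss by randomizing the candidates. There is no conflict with Theorem 2. His counterexample uses highly sensitive denoisers and the unsmoothed estimate. We use a different estimate, together with the specific structure of the DUDE.

### 5.2 Earlier Approaches to Choosing the Order

Selecting contexts by estimated loss was proposed in [6]. The closest result to ours is that of [3], which relates the twice-universality penalty to the error of the loss estimate. For a growing sequence $k_n$, it gives a denoiser whose penalty for $k<k_n$ is much smaller than that of the DUDE of order $k_n$. Our penalties depend only on the order being compared with, have order $n^{-1/2}$ per symbol, and hold for every order.

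Moon et al. [7] choose the order of a neural variant of the DUDE by estimated loss, and leave the justification for future work. Their experiments also show that the training loss of the DUDE departs from its true loss as $k$ grows.

Viswanathan and Ordentlich [8] prove regret lower bounds of the form $\Omega(\alpha^k/\sqrt n)$ per symbol for every denoiser, where $\alpha$ depends on the channel and the loss. Whenever such a bound holds with $\alpha>1$, the penalty in Theorem 2 is negligible even relative to the minimax regret, on letting first $n$ and then $k$ grow.

### 5.3 Related Techniques

The unbiased estimate (6) is that of [3, 6], a discrete relative of Stein's risk estimate [9]. Comparing estimates against growing thresholds is familiar from Lepski's method [10]. Formula (7) is Richardson extrapolation, and bias reduction for nonsmooth functionals appears in [11]. Lemma 5 uses the Bernoulli part decomposition [12]. The covariance identity in Appendix A.1 is a standard resampling identity; see [13].

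## 6 Conclusion and Future Work

On positive channels, the order of the DUDE can be chosen from the noisy data at a cost of $\mathrm{poly}(k)/\sqrt n$ per symbol, and the dependence on $n$ is optimal. On all full-rank channels, the regret bound (3) can be attained for every order at once with a negligible penalty. Three questions remain.

1. Our exponents and constants are large, and we make no claim about performance at practical sample sizes. What is the least possible growth of the penalty in $k$?
2. Does Theorem 2 hold for channels with zero entries? Lemma 6 fails there, because some counts may be deterministic.
3. Does it extend to images or to context trees? Lemma 6 uses periods of words, so these settings need a different way of isolating occurrences.

## Appendix A. Proofs

### A.1 Proof of Lemma 1

Put $\theta_{k_0}=1$. Given $Z$, candidate $j$ is selected with probability $w_j=\theta_j\prod_{i>j}(1-\theta_i)$. With $\mu_j=E\tilde L_j$,
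$$
EL=\sum_j\operatorname{cov}(w_j,\tilde L_j)+E\sum_jw_j\mu_j. \tag{13}
$$

*The covariances.* Let $Z'$ be an independent copy of $Z$. Let $Z^{[r]}$ take its first $r$ symbols from $Z'$ and the others from $Z$, and use $Z'_r$ as the resampled symbol in $Z^{(r)}$. Telescoping, and exchanging $Z_r$ with $Z'_r$ in the $r$th term, gives
$$
\operatorname{cov}(f,g)=\tfrac12\sum_rE\big[(f(Z^{[r-1]})-f(Z^{[r]}))\,(g(Z)-g(Z^{(r)}))\big].
$$
By (a), one symbol changes $\theta_i$ by at most $2P_i/\tau_i$. It therefore changes $w_j$ by at most $\sum_{i\ge j}2P_i/\tau_i$. By (c), the first sum in (13) is at most
$$
n\sum_jP_j\sum_{i\ge j}\frac{P_i}{\tau_i}\le n\sum_i\frac{iP_i^2}{\tau_i}\le2\sqrt n .
$$

*The estimation errors.* The same identity with $f=g=T_j$ gives $\operatorname{var}T_j\le nP_j^2/2$. By (b), $E(\mu_j-T_j)^2\le\frac32nP_j^2$. Using $(y-\tau)_+\le y^2/(4\tau)$, we find
$$
E\sum_jw_j\mu_j\le E\sum_jw_j(T_j+\tau_j)+\sum_j\frac{3nP_j^2}{8\tau_j}\le E\sum_jw_j(T_j+\tau_j)+\sqrt n .
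$$

*The ladder.* Define $S_{k_0}=T_{k_0}+\tau_{k_0}$ and $S_j=(1-\theta_j)S_{j-1}+\theta_j(T_j+\tau_j)$. Then $S_K=\sum_jw_j(T_j+\tau_j)$. If $\theta_j>0$ then $T_j+\tau_j<T^*_{j-1}$, so in every case
$$
S_j\le\max\{S_{j-1},T^*_{j-1}\}. \tag{14}
$$
We claim that $S_j\le T_j^*+2\sum_{i\le j}\tau_i$. If $\theta_j=1$, then $S_j=T_j^*+\tau_j$. If $\theta_j<1$, then $T^*_{j-1}\le T_j^*+2\tau_j$, and the claim follows from (14) by induction.

For $j>k$ we have $T^*_{j-1}\le T_k$. So (14) and the claim give $S_K\le T_k+2k\tau_k$. Combining the three parts with (b),
$$
EL\le\mu_k+(P_k+2k^4P_k^2+3)\sqrt n\le\mu_k+6k^4P_k^2\sqrt n.\qquad∎
$$

### A.2 Proof of Theorem 3

For $1\le k\le\sqrt n$, let $\xi=M^{-k/5}$ and $\beta(m)=\xi\sqrt{|m|+1}$. Candidate $k$ uses rule $s$ at position $i\in I_k$ with probability $\varphi_s(m_{c_i})$, where
$$
\varphi_s(m)\propto e^{-\ell(m,s)/\beta(m)}.
$$
Elsewhere it outputs a fixed symbol.

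Put $\Phi(m)=\sum_s\varphi_s(m)\ell(m,s)$. Then $\Phi(m)\le\min_s\ell(m,s)+\beta(m)\ln|\mathcal S|$. Summing over the contexts that occur, as in (3), gives
$$
E\tilde L_k-ED_k\le B_k(x)+2k+C\xi M^k\sqrt n. \tag{15}
$$

We need derivative bounds on the nonnegative orthant. At a given point, fix a minimizing rule $s_0$ and put $t_s=(\ell(m,s)-\ell(m,s_0))/\beta(m)$. At that point $t_s\ge0$ and $\varphi_s\le e^{-t_s}$. Since $\beta\le|m|+1$, the first and second partial derivatives of $t_s$ are $O((1+t_s)/\beta)$ and $O((1+t_s)/\beta^2)$. Differentiating $\varphi_s=e^{-t_s}/\sum_{s'}e^{-t_{s'}}$ yields
$$
(1+t_s)|\partial\varphi_s|\le C/\beta,\qquad|\partial^2\varphi_s|\le C/\beta^2,\qquad|\partial\Phi|\le C. \tag{16}
$$
The last bound uses $\sum_s\partial\varphi_s=0$.

With $d_{i,a}$ as in Section 4.2, define
$$
T_k=\sum_c\Phi(m_c)+\sum_{i\in I_k}\sum_{a,s}\big[\varphi_s(m_{c_i}+d_{i,a})-\varphi_s(m_{c_i})\big]\lambda(Z_i,a,s(a)).
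$$
As with (6), this is unbiased for the loss on $I_k$. So (b) holds for any $P_k\ge2$.

*Part (a).* Change the symbol at $r$. The first sum, and the terms with $|i-r|\le2k$, change by at most $Ck$. Consider the remaining positions in a context whose count changes from $m$ to $m'$. There are at most $|m|$ of them.

If $|m|<16k+8$, they contribute at most $Ck$. Otherwise each term changes by a bounded combination of second differences of the $\varphi_s$, with sides $d_{i,a}$ and $m'-m$. All four vertices are count vectors with total at least $|m|/2$. By (16), each term changes by at most $Ck\|m'-m\|_1/(\xi^2|m|)$. The total over all contexts is at most $Ck^2/\xi^2$.

*Part (c).* Condition as in Lemma 9, and use its notation. Consider one of the at most $4k+2$ contexts whose count changes. Let $N^\circ$ be its number of distant occurrences. The loss at these occurrences changes by
$$
\sum_s\big(\varphi_s(m'_c)-\varphi_s(m_c)\big)\big(\ell(m_c,s)+\varepsilon_c^\circ(s)+O(k)\big).
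$$
The terms involving $\ell$ sum to $\Phi(m_c')-\Phi(m_c)+O(k)=O(k)$. Every point between $m_c$ and $m'_c$ has total at least $N^\circ$. So by (16) the change is at most
$$
Ck+\frac{Ck}\xi\sum_s\frac{|\varepsilon_c^\circ(s)|}{\sqrt{N^\circ+1}} .
$$

Both $N^\circ$ and $\varepsilon^\circ_c$ are independent of the conditioning. If $EN^\circ=0$, then $\varepsilon_c^\circ=0$ almost surely. Otherwise, restrict $N^\circ$ to the residue class modulo $2k+1$ with the largest mean. Then (12) gives $E(N^\circ+1)^{-1}\le(2k+1)/EN^\circ$. By (2) and Cauchy–Schwarz, each ratio above has mean at most $Ck$. Summing over contexts and adding the positions near $r$ gives $Ck^3/\xi$.

The Condition thus holds with $P_k=Ck^3M^{2k/5}$. Lemma 1 and (15) prove the theorem for $1\le k\le\sqrt n$. Larger $k$ are trivial. The case $k=0$ follows from $k=1$, because $D_1\le D_0$ and $B_1(x)\le C\sqrt n$. ∎

### A.3 Proof of Proposition 4

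Suppose the claim fails. Then, along a subsequence, $EL\le EL_k+o(\sqrt n)$ for $k=0,1$, uniformly in $x$. The same inequalities hold when the clean sequence is drawn from any prior.

Let $q=2\delta(1-\delta)$, and let $N$ be the number of ones in $Z$. Where $Z_i=1$, the DUDE of order zero outputs 1 if $N>nq$ and 0 if $N<nq$. Write $\zeta=1$ if its output there is 1, and $\zeta=-1$ otherwise. Where $Z_i=0$, it outputs 0 unless $N\ge n(1-q)$. Define
$$
u(Z)=\frac1n\sum_{i:Z_i=1}P\big(\hat X_i\text{ differs from the order-zero output}\mid Z\big).
$$

We use the following priors.

- Under $P_t$, for $t\in\{-1,0,1\}$, the clean symbols are i.i.d. Bernoulli$(\delta+t/\sqrt n)$.
- Under $Q$, they form independent consecutive pairs with Bernoulli$(\delta)$ marginals and covariance $b/\sqrt n$, where $b$ is a large constant. An unpaired last symbol is independent of the rest.

The likelihood ratios of $Z$ with respect to $P_0$ are bounded in $L^2$, since each symbol or pair has $\chi^2$-divergence $O(1/n)$. Under each prior, for large $n$, the output 0 is Bayes optimal wherever $Z_i=0$. Also $N\ge n(1-q)$ is exponentially unlikely. Hence these positions contribute at least $-o(1)$ to $E(L-L_0)$.

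Where $Z_i=1$, let $\Delta_i=P(X_i=1\mid Z)-P(X_i=0\mid Z)$, the gain from outputting 1. Under $P_t$ it equals $t/(q_t\sqrt n)$, where $q_t=P_t(Z_i=1)\to q$. Thus
$$
E_t(L-L_0)\ge\sqrt n\,(t/q_t)\,E_t(\zeta u)-o(1).
$$
Put $G=(N-nq)/\sqrt{nq(1-q)}$ and $a=(1-2\delta)/\sqrt{q(1-q)}$. The binomial likelihood ratio of $P_t$ to $P_0$ differs from $e^{taG-a^2/2}$ by $o(1)$ in $L^1(P_0)$. Adding the inequalities for $t=\pm1$ therefore gives $E_0[u\sinh(a|G|)]\to0$. Since $G$ is asymptotically normal, $u\to0$ in $P_0$-probability. Consequently $E_Qu\to0$.

Under $Q$, let $i'$ be the partner of $i$. Direct calculation gives
$$
E_Q\big[\Delta_i\mathbf 1\{Z_i=1,Z_{i'}=z\}\big]=(2z-1)(1-2\delta)\,b/\sqrt n .
$$
Here $\Delta_i$ depends only on $Z_{i'}$, so $|\Delta_i|=O(b/\sqrt n)$. It follows that $E_QL\ge E_QL_0-o(\sqrt n)$.

The sum $\sum_i\Delta_i\mathbf 1\{Z_i=1\}$ consists of independent mean-zero contributions from the pairs, and has standard deviation $O(b)$. So the DUDE of order zero gains only $O(b)$ over the all-zero output.

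In contrast, consider the rule that outputs 1 exactly when $Z_{i-1}=Z_i=Z_{i+1}=1$. One neighbour of $i$ is its partner and the other is independent of the pair. This rule therefore gains $(1-2\delta)qb\sqrt n\,(1-o(1))$. By (3),
$$
E_QL_1\le E_QL_0-\big((1-2\delta)qb-C\big)\sqrt n+o(\sqrt n),
$$
where $C$ does not depend on $b$. For large $b$ this contradicts $E_QL\le E_QL_1+o(\sqrt n)$. ∎
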